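\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\f}{\mathfrak f}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\hat}{\widehat}
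\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Directed polymers in dependent environments]{Coincidence of critical points for directed polymers in dependent environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junk and Lacoin proved that, for a directed polymer in an i.i.d.\ environment, the threshold $\beta_c$ for strong disorder equals the threshold $\bar\beta_c$ for very strong disorder. We remove the independence assumption. Unless the second moment is exactly critical, the two notions are equivalent for stationary environments which are independent in time and satisfy a covariance bound in space, and for bounded mixing space-time fields. For time-independent environments which are Gaussian, or bounded and positively dependent, and whose covariance tends to zero, we obtain a necessary and sufficient condition: $\beta_c=\bar\beta_c$ if and only if the two analogous thresholds for the second moment agree. This is always the case when $\beta_c>0$. An unbounded environment with $0<\beta_c<\bar\beta_c<\infty$ shows that the last statement does not hold in general.
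\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_k)_{k\ge0}$ be a random walk on $\bbZ^d$ with $X_0=0$, i.i.d.\ increments and law $P$. As in \cite{JL25}, we suppose throughout that
\begin{equation}\label{eta}
\eta\coloneqq-\limsup_{u\to\infty}\frac{\log P(|X_1|\ge u)}{\log u}>0 .
\end{equation}
The environment is a real field $\go=(\go_{k,x})_{k\in\bbZ,x\in\bbZ^d}$ whose law $\bbP$ is invariant under the shifts $(\theta_{n,z}\go)_{k,x}=\go_{n+k,z+x}$. The variable $\go_{0,0}$ is non-constant and has exponential moments of all orders. We call $\go_{k,\cdot}$ the $k$-th \emph{layer}, and $\cF_n$ is the $\sigma$-algebra generated by the layers of index at most $n$. For $\beta\ge0$, set
\[
\lambda(\beta)\coloneqq\lim_{n\to\infty}\frac1n\log\bbE E\Big[e^{\beta\sum_{k=1}^n\go_{k,X_k}}\Big],\qquad
\xi_{k,x}=\xi^\beta_{k,x}\coloneqq e^{\beta\go_{k,x}-\lambda(\beta)} .
\]
The limit exists in all the settings considered below, and it equals $\log\bbE[e^{\beta\go_{0,0}}]$ when the layers are independent. The weight of a path and the normalized partition functions are
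\[
w_n(X)\coloneqq\prod_{k=1}^n\xi_{k,X_k},\qquad W_n=W_n^\beta\coloneqq E[w_n(X)],\qquad \hat W_n(x)\coloneqq E[w_n(X);X_n=x].
\]
We speak of \emph{strong disorder} if $W_n\to0$ in probability, of \emph{weak disorder} otherwise, and of \emph{very strong disorder} if $\bbE[\sqrt{W_n}]$ decays exponentially. For independent layers these are the usual notions. Indeed $W_n$ is then a martingale whose limit is almost surely zero or almost surely positive, and very strong disorder means that $\f(\beta)\coloneqq\lim_n n^{-1}\bbE[\log W_n]$ is negative (Lemma~\ref{conc}). When the phases are monotone in $\beta$, we write $\beta_c$ and $\bar\beta_c$ for the thresholds above which strong and very strong disorder hold.

\smallskip

For i.i.d.\ environments, the identity $\beta_c=\bar\beta_c$ was conjectured in \cite{CH06,CY06}. Junk and Lacoin proved it for the simple random walk and upper bounded $\go$ in \cite{JL24}, and for all walks and marginals as above in \cite[Theorem 2.1]{JL25}. They also showed that weak disorder holds at $\beta_c$ if $\beta_c$ exceeds the $L^2$ threshold. For the simple random walk, the moment assumption has since been relaxed \cite[Proposition 1.1]{LSWZ26}, and bounds on $\f$ near $\beta_c$ have been obtained \cite{JL26}. All of these works concern i.i.d.\ environments.

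\smallskip

Correlations can change the picture. For Brownian polymers in dimension $d\ge3$, in a Gaussian noise with spatial covariance of order $|x|^{-a}$, Lacoin \cite{L11} found a weak disorder phase when $a>2$ and very strong disorder at every temperature when $a<2$. For $a=2$, recent work on Gaussian models gives $\beta_c=0$ \cite{CRW26} and $\bar\beta_c>0$ \cite{BC26}, so some condition on the correlations is needed. The closest positive result we know is due to Hong, Xiong and Xu \cite{HXX26}, who adapt the method of Junk and Lacoin to continuous space in their study of superprocesses in a random environment. The aim of this paper is to determine how much dependence the identity $\beta_c=\bar\beta_c$ can tolerate.

\smallskip

Our answer is expressed through the second moment. Set
\[
\beta_2\coloneqq\sup\Big\{\beta:\sup_n\bbE[W_n^2]<\infty\Big\},\qquad
\bar\beta_2\coloneqq\sup\Big\{\beta:\bbE[W_n^2]=e^{o(n)}\Big\},\qquad J_n\coloneqq\sum_x\hat W_n(x)^2 .
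\]
We say that $\beta$ is \emph{$L^2$-critical} if the sequence $\bbE[J_n]$ is bounded but not summable.

These notions are explicit when the layers are independent. Let $Z\coloneqq X-X'$, where $X'$ is an independent copy of $X$. Write $P_z$ for the law of $z+Z$ and $\sigma$ for the first return time to $0$, and set
\[
R_\beta(x)\coloneqq\Cov(\xi_{0,0},\xi_{0,x}),\qquad Q(x)\coloneqq\Cov(\go_{0,0},\go_{0,x}).
\]
Then $\bbE[W_n^2]=E_0[\prod_{k=1}^n(1+R_\beta(Z_k))]$, and $\bbE[J_n]$ is the renewal sequence generated by
\begin{equation}\label{kappa}
K(n)\coloneqq E_0\Big[\prod_{k=1}^n(1+R_\beta(Z_k));\sigma=n\Big],\qquad\text{with total mass }\ \kappa(\beta)\coloneqq\sum_{n\ge1}K(n).
\end{equation}
Thus $\bbE[J_n]$ is summable if $\kappa(\beta)<1$ and grows exponentially if $\kappa(\beta)>1$, while $\beta$ is $L^2$-critical exactly when $\kappa(\beta)=1$. In an i.i.d.\ environment this means $\beta=\beta_2$.

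\section{Results}

\subsection{Equivalence of strong and very strong disorder}

We consider two settings. In the first one the dependence within a layer is arbitrary, except for a bound on the positive part $R_\beta^+$ of the covariance. The second one allows dependence in time.

\begin{itemize}
\item[(A)] The layers are independent, and either $\sum_xR^+_\beta(x)<\infty$ or
\begin{equation}\label{kato}
\lim_{|z|\to\infty}\sum_{n\ge0}E_z[R_\beta^+(Z_n)]=0 .
\end{equation}
\item[(B)] The variables $\go_{0,0}$ and $X_1$ are bounded, and there are $C$, $m\ge1$ and $\zeta>2d+2$ with the following property. If $\Lambda,\Lambda'\subset\bbZ^{1+d}$ are at distance at least $m$, and if $\cA,\cA'$ are events determined by $\go|_\Lambda$ and $\go|_{\Lambda'}$ respectively, then
\begin{equation}\label{mix}
e^{-\Delta}\bbP(\cA)\bbP(\cA')\le\bbP(\cA\cap\cA')\le e^{\Delta}\bbP(\cA)\bbP(\cA'),\qquad \Delta\coloneqq C\sum_{a\in\Lambda,\,a'\in\Lambda'}|a-a'|^{-\zeta}.
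\end{equation}
\end{itemize}

\begin{theorem}\label{main}
Assume \textup{(A)} or \textup{(B)}, and suppose that $\beta$ is not $L^2$-critical. Then either $\sup_n\bbE[W_n^p]<\infty$ for some $p>1$, or very strong disorder holds. In particular, strong and very strong disorder are equivalent at $\beta$.
\end{theorem}

\begin{remark}
For the simple random walk with $d\ge3$, condition \eqref{kato} holds if $R_\beta(x)\le C|x|^{-2}(\log|x|)^{-b}$ for large $|x|$ and some $b>1$. For any walk, if $R_\beta\ge0$, it follows from
\begin{equation}\label{kato2}
\lim_{|x|\to\infty}R_\beta(x)=0\quad\text{and}\quad\sum_{n\ge1}E_0[R_\beta(Z_n)]<\infty
\end{equation}
(see Section~\ref{potentials}). Condition \eqref{mix} is a polynomial version of ratio weak mixing \cite{A98}. It holds for all fields with a finite range of dependence. It also holds when the sites carry independent stationary copies of an irreducible aperiodic finite Markov chain.
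\end{remark}

\subsection{A necessary and sufficient condition for $\beta_c=\bar\beta_c$}

In the rest of this section the layers are independent. To define $\beta_c$ and $\bar\beta_c$ we need monotonicity in $\beta$. Let $\bbP^\beta\coloneqq\xi^\beta_{0,0}\,\bbP$. We call the environment \emph{positively dependent} if
\begin{equation}\label{pd}
\Cov_{\bbP^\beta}\big(F(\go_{0,\cdot}),\varphi(\go_{0,0})\big)\ge0
\end{equation}
for all $\beta\ge0$ and all bounded measurable nondecreasing $F$ and $\varphi$. This holds if $\bbE[F\mid\go_{0,0}]$ is nondecreasing in $\go_{0,0}$ for all such $F$. It therefore covers i.i.d.\ fields, Gaussian fields with $Q\ge0$, and two-valued positively associated fields such as Ising ferromagnets. By Harris' inequality it also covers linear combinations of independent variables with nonnegative coefficients. The phases are monotone for positively dependent environments and for all Gaussian ones (Lemma~\ref{mono}).

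\begin{corollary}\label{coro}
If the environment is positively dependent and \textup{(A)} holds for every $\beta$, then $\beta_c=\bar\beta_c$. If in addition $\beta_2<\beta_c<\infty$, then $\beta_c$ belongs to the weak disorder phase.
\end{corollary}

In the i.i.d.\ case $R_\beta$ vanishes outside the origin, and we recover \cite[Theorem 2.1]{JL25}. For two large classes of environments we can say exactly when the critical points agree.

\begin{theorem}\label{iff}
Assume that the environment is Gaussian, or bounded and positively dependent, and that $Q(x)\to0$ as $|x|\to\infty$.
\begin{itemize}
\item[(i)] If $\beta_2>0$, then $\beta_2=\bar\beta_2$ and $\beta_c=\bar\beta_c>0$. If in addition $\beta_2<\beta_c<\infty$, then $\beta_c$ belongs to the weak disorder phase.
\item[(ii)] If $\beta_2=0<\bar\beta_2$, then $\beta_c=0<\bar\beta_c$.
\item[(iii)] If $\bar\beta_2=0$, then $\beta_c=\bar\beta_c=0$.
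\end{itemize}
Hence $\beta_c=\bar\beta_c$ if and only if $\beta_2=\bar\beta_2$, and this holds whenever $\beta_c>0$. When $Q\ge0$, case \textup{(i)} occurs if and only if $\sum_nE_0[Q(Z_n)]<\infty$.
\end{theorem}

No rate of decay is required of $Q$, and in the Gaussian case $Q$ may change sign.

\begin{remark}
Take the simple random walk with $d\ge3$, and suppose that $Q(x)$ is comparable to $(2+|x|)^{-a}(\log(2+|x|))^{-b}$ with $a>0$. Then $\beta_c\neq\bar\beta_c$ if and only if $a=2$ and $0\le b\le1$. Indeed, $\sum_nE_0[Q(Z_n)]$ is finite exactly when $a>2$, or $a=2$ and $b>1$. If $|x|^2Q(x)$ is bounded, then $\bar\beta_2>0$ by Lemma~\ref{hardy} and \eqref{RQ}. If $|x|^2Q(x)\to\infty$, then $\bar\beta_2=0$, because keeping $Z$ in a ball of radius $r$ costs only $e^{-C/r^2}$ per step. For example, if the layers are Gaussian free fields, the critical points coincide in every dimension $d\ge3$ except $d=4$.
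\end{remark}

\subsection{The critical point for the simple random walk}

For the simple random walk, the exception in Theorem~\ref{main} can be removed.

\begin{theorem}\label{srw}
Let $X$ be the simple random walk with $d\ge3$, and let the environment be positively dependent. Then strong and very strong disorder are equivalent at every $\beta$ satisfying \eqref{kato2}. In particular, if $0<\beta_c<\infty$ and \eqref{kato2} holds for all $\beta$, then the weak disorder phase is exactly $[0,\beta_c]$.
\end{theorem}

In the i.i.d.\ case the exception is ruled out by the inequality $\beta_c>\beta_2$, see \cite{BS10,BS11,BT10} and \cite[Theorem B]{JL24}. Our proof does not use those results, and it treats all $d\ge3$ at once.

\subsection{Environments with arbitrary layers}

In view of Theorem~\ref{iff}, one may hope that $\beta_c>0$ always implies $\beta_c=\bar\beta_c$. This is false.

\begin{proposition}\label{three}
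For the simple random walk with $d\ge3$, there is a positively dependent environment, with $R_\beta(x)\to0$ for every $\beta$, such that $0<\beta_c<\bar\beta_c<\infty$.
\end{proposition}

The equivalence does hold without any exception if strong disorder is tested on the time window $(n,2n]$. Set $\overline W_n\coloneqq E[\prod_{k=n+1}^{2n}\xi_{k,X_k}]$.

\begin{theorem}\label{window}
For every environment with independent layers and every $\beta\ge0$, very strong disorder holds if and only if $\overline W_n\to0$ in probability.
\end{theorem}

\begin{remark}
Two questions are not settled here. We do not know whether the assumption $Q\to0$, which is used only for item (i) of Theorem~\ref{iff}, is needed there for $\beta_c=\bar\beta_c$. Outside the setting of Theorem~\ref{srw}, we do not decide whether weak or strong disorder holds at an $L^2$-critical point.
\end{remark}

\subsection{Organization of the paper}

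Section~\ref{tools} collects preliminary estimates, and Section~\ref{proofmain} contains the proof of Theorem~\ref{main}. Its first step is the change of measure argument of \cite{JL24,JL25}. The other steps replace the overshoot and concentration estimates of these papers, which use independence within a layer, by inequalities involving only two replicas. Corollary~\ref{coro} and Theorem~\ref{iff} are proved in Section~\ref{proofiff}, Theorem~\ref{srw} in Section~\ref{proofsrw}, and Theorem~\ref{window} in Section~\ref{proofwindow}. The example of Proposition~\ref{three} is built in Appendix~\ref{proofthree}.

The constants $c,C>0$ may depend on the model and on $\beta$, and may change from line to line. Shifts act on random variables by $\theta_{n,x}F=F\circ\theta_{n,x}$.

\section{Preliminary tools}\label{tools}

In this section and the next one, either the layers are independent or (B) holds.

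\subsection{Restarting the polymer}

\begin{lemma}\label{restart}
The limit $\lambda(\beta)$ exists, and there is $L\ge1$ such that the following hold almost surely.
\begin{itemize}
\item[(a)] $\bbP(\max_{(n,x)\in S}\hat W_n(x)\ge v\mid\cF_0)\ge L^{-1}\bbP(\max_{(n,x)\in S}\hat W_n(x)\ge Lv)$ for all finite $S$ and all $v>0$.
\item[(b)] $L^{-1}\bbE[F]\le\bbE[F\mid\cF_0]\le L\bbE[F]$ if $F$ is $J_n$, or $\hat W_n(x)^\alpha$ with $\alpha\in(0,1]$, or $w_n(\pi)$ for a possible trajectory $\pi$ of $X$.
\item[(c)] $L^{-1}\le\bbE[W_n\mid\cF_0]\le L$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
For independent layers take $L=1$. Assume (B), with $|X_1|\le b$, and apply \eqref{mix} to $\Lambda=\{(k,x):k\ge m,\ |x|\le bk\}$ and $\Lambda'=\{(k,x):k\le0\}$. Here $\Delta\le C\sum_kk^dk^{d+1-\zeta}<\infty$. Let $w'$ be the family of path weights obtained by setting the layers of index less than $m$ to zero. It depends only on $\go|_\Lambda$, and $C^{-1}w'\le w\le Cw'$. So every nonnegative nondecreasing functional $\Phi$ of the path weights satisfies
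\[
e^{-\Delta}\bbE[\Phi(C^{-2}w)]\le\bbE[\Phi(w)\mid\cF_0]\le e^{\Delta}\bbE[\Phi(C^2w)].
\]
This argument is valid for any value of the normalizing constant. Applied to the unnormalized weights, it shows that $z_n\coloneqq\bbE E[e^{\beta\sum_{k=1}^n\go_{k,X_k}}]$ satisfies $C^{-1}z_nz_k\le z_{n+k}\le Cz_nz_k$. By Fekete's lemma, $\lambda(\beta)$ exists and $C^{-1}\le z_ne^{-n\lambda(\beta)}\le C$. The three claims now follow from the display.
\end{proof}

By (c) and stationarity, $\bbE[W_N\mid\cF_n]\ge L^{-1}W_n$ for $n\le N$. Conditioning at the first passage time above $u$, we get
\begin{equation}\label{doob}
\bbE\Big[W_N;\max_{n\le s}W_n\ge u\ \Big|\ \cF_0\Big]\ge\frac uL\,\bbP\Big(\max_{n\le s}W_n\ge u\ \Big|\ \cF_0\Big)\quad(s\le N),
\qquad \bbP\Big(\sup_nW_n\ge u\Big)\le\frac{L^2}u .
\end{equation}

\subsection{Fractional moments}

Since $\bbE[W_n]\le L$, H\"older's inequality allows us to replace the exponent $1/2$ in the definition of very strong disorder by any $\alpha\in(0,1)$.

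Set $a_n(x)\coloneqq\bbE[\hat W_n(x)]$. There are $\alpha_0,\delta\in(0,1)$ such that, for all $n,r\ge1$,
\begin{equation}\label{spread}
\sum_xa_n(x)^{\alpha_0}\le Cn^d,\qquad \bbE E\Big[w_n(X);\max_{k\le n}|X_k|>r\Big]\le Cnr^{-\delta}.
\end{equation}
Under (B) this follows from $\bbE[W_n]\le L$ and the boundedness of $X_1$. For independent layers, $a_n$ is the law of $X_n$, and $E[\max_{k\le n}(1+|X_k|)^\delta]\le Cn$ for $\delta<\eta\wedge1$. This gives the second bound. The first one follows from H\"older's inequality if $\delta\alpha_0/(1-\alpha_0)>d$.

We fix $\alpha\in(\alpha_0,1)$. The next criterion is a form of \cite[Proposition 3.1]{JL25}, and goes back to \cite{CV06}.

\begin{lemma}\label{finitevol}
If $\bbE[W_n^\alpha]$ decays faster than every power of $n$, then very strong disorder holds.
\end{lemma}

\begin{proof}
Let $\varrho_n\coloneqq\sum_x\bbE[\hat W_n(x)^\alpha]\ge\bbE[W_n^\alpha]$. Each summand is at most $a_n(x)^\alpha\wedge\bbE[W_n^\alpha]$, so $\varrho_n\le Cn^d\,\bbE[W_n^\alpha]^{1-\alpha_0/\alpha}\to0$. Subadditivity of $t\mapsto t^\alpha$ and Lemma~\ref{restart}(b) give $\varrho_{n+k}\le L\varrho_n\varrho_k$. Hence $\varrho_n$ decays exponentially.
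\end{proof}

The usual martingale concentration argument (see \cite{LW09}) needs no independence within a layer, as the next proof shows.

\begin{lemma}\label{conc}
If the layers are independent, then $\f$ is well defined and continuous on $(0,\infty)$, and very strong disorder is equivalent to $\f(\beta)<0$.
\end{lemma}

\begin{proof}
By Jensen's inequality $\bbE[\log W_n]$ is superadditive, and very strong disorder implies $\f(\beta)<0$. The function $\f+\lambda$ is finite and convex, hence continuous.

Write $\log W_n-\bbE[\log W_n]=\sum_{k=1}^nD_k$ as a sum of martingale differences. The ratio of $W_n$ to the partition function with the $k$-th layer removed is $\Xi=\sum_x\mu(x)\xi_{k,x}$, where the probability $\mu$ depends only on the other layers. We have $D_k=\bbE[\log\Xi\mid\cF_k]-\bbE[\log\Xi\mid\cF_{k-1}]$ and $\bbE[e^{|\log\Xi|}\mid\cF_{k-1}]\le A\coloneqq1+\bbE[1/\xi_{0,0}]$. Hence $\bbE[e^{|D_k|}\mid\cF_{k-1}]\le A^2$, and $\bbE[e^{tD_k}\mid\cF_{k-1}]\le1+A^2t^2$ for $|t|\le1$. It follows that $\log\bbE[W_n^t]\le t\,\bbE[\log W_n]+A^2t^2n$. If $\f(\beta)<0$, this gives exponential decay for small $t>0$.
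\end{proof}

\subsection{Potentials for the difference walk}\label{potentials}

Let $Tf(z)\coloneqq E_z[f(Z_1)]$. For $U\ge0$, set $\|U\|_*\coloneqq\sup_z\sum_{k\ge1}T^kU(z)$. Expanding the product gives Khas'minskii's bound
\begin{equation}\label{khas}
\|U\|_*\le\frac12\quad\Longrightarrow\quad\sup_zE_z\Big[\prod_{k\ge1}(1+U(Z_k))\Big]\le2 .
\end{equation}
Write $U_{>r}(z)\coloneqq U(z)\ind_{\{|z|>r\}}$. The Markov property at the first visit to $\{|z|>r\}$ yields
\begin{equation}\label{maxp}
\|U_{>r}\|_*\le\sup_{|z|>r}\sum_{k\ge0}T^kU(z).
\end{equation}

Let $\cP$ be the class of real positive definite functions on $\bbZ^d$ which vanish at infinity. It is stable under products. It is stable under $T$, because $Z_1$ has a nonnegative characteristic function. Since $|f|\le f(0)$ for $f\in\cP$, a series of elements of $\cP$ which converges at the origin converges uniformly, and its sum is in $\cP$. In particular, \eqref{kato2} implies \eqref{kato} when $R_\beta\ge0$.

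\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Overview}

Assuming that very strong disorder fails, we bound in turn the tails of
\[
\hat W^*\coloneqq\sup_{n,x}\hat W_n(x),\qquad B\coloneqq\sum_{n\ge0}J_n,
\]
and of $W_n$. For independent layers, the first two steps need no assumption on the covariance.

\begin{proposition}\label{step1}
If very strong disorder fails, there are $q>1$ and $C$ such that $\bbP(\hat W^*>u)\le Cu^{-q}$ for all $u\ge1$.
\end{proposition}

\begin{proposition}\label{step2}
If very strong disorder fails and $\sup_n\bbE[J_n]=\infty$, there are $\gamma\in(1/2,1)$ and $C$ such that
\begin{equation}\label{tailB}
\bbE[B\wedge t]\le Ct^{1-\gamma}\qquad\text{for all }t\ge1 .
\end{equation}
\end{proposition}

The last step involves the weight of two paths which stay apart,
\[
V_n^r(z)\coloneqq E^{\otimes2}\big[w_n(X)\,w_n(z+X');\ |z+X'_k-X_k|>r\text{ for }1\le k\le n\big].
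\]
We say that condition (S) holds if there are $r$ and $C$ such that
\begin{equation}
\bbE[V_n^r(z)\mid\cF_0]\le C\qquad\text{for all }n\ge0\text{ and }|z|\le r. \tag{S}
\end{equation}

\begin{proposition}\label{step3}
Under \textup{(S)}, we have $\sup_n\bbE[W_n^2\wedge t]\le C\,\bbE[B\wedge t]$ for all $t\in[1,\infty]$.
\end{proposition}

\begin{lemma}\label{checkS}
If \textup{(A)} or \textup{(B)} holds and $\bbE[\sqrt B]<\infty$, then \textup{(S)} holds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that very strong disorder fails. Since $\beta$ is not $L^2$-critical, either $\bbE[B]<\infty$ or Proposition~\ref{step2} applies. In both cases \eqref{tailB} holds. Then $\bbP(B\ge t)\le Ct^{-\gamma}$, so $\bbE[\sqrt B]<\infty$ and (S) holds. Proposition~\ref{step3} gives $\bbP(W_n^2\ge t)\le Ct^{-\gamma}$ uniformly in $n$. Thus $W_n$ is bounded in $L^p$ for $1<p<2\gamma$. As $\bbE[W_n]\ge1/L$, this excludes strong disorder.
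\end{proof}

\subsection{Proof of Proposition~\ref{step1}}

We follow \cite[Section 4]{JL25}, with conditional expectations in place of the spine representation. Suppose that the conclusion is false. Fix $D\ge1$, and set $D'\coloneqq1+(d+1)D$ and $\gep\coloneqq1/(2D')$.

The function $u^{1+\gep}\bbP(\hat W^*>u)$ is unbounded, so there is $v\ge2$ with $L^{-1}\bbP(\hat W^*>Lv)>v^{-1-\gep}$. By Lemma~\ref{restart}(a), for some integer $M$,
\[
\bbP\Big(\max_{n\le M,\,|x|\le M}\hat W_n(x)\ge v\ \Big|\ \cF_0\Big)\ge v^{-1-\gep}.
\]
On this event, restart from the lexicographically first pair $(n,x)$ in this range with $\hat W_n(x)\ge v$. Use $\hat W_{n+n'}(x+x')\ge\hat W_n(x)\,\theta_{n,x}\hat W_{n'}(x')$ and iterate $k$ times. With $s\coloneqq kM$, $u\coloneqq v^k$ and $\cD\coloneqq\{\max_{n\le s}W_n\ge u\}$, we obtain $\bbP(\cD\mid\cF_0)\ge u^{-1-\gep}$. By \eqref{doob} and Lemma~\ref{restart}(c),
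\begin{equation}\label{loss}
\bbE[W_n\ind_{\cD^c}\mid\cF_0]\le(1-L^{-2}u^{-\gep})\,\bbE[W_n\mid\cF_0]\qquad\text{for }n\ge s .
\end{equation}

Given a large $N$, choose $k$ so that $N^{D'}\le u\le vN^{D'}$. Then $s=O(\log N)$. For $i\le j\coloneqq\lfloor N/s\rfloor$, set
\[
W_N^{(i)}\coloneqq E\big[w_N(X);\ \theta_{ls,X_{ls}}\go\notin\cD\text{ for }0\le l<i\big].
\]
For $i<j$ there are $\cF_{is}$-measurable coefficients $A(x)\ge0$ such that
\[
W_N^{(i)}=\sum_xA(x)\,\theta_{is,x}W_{N-is},\qquad W_N^{(i+1)}=\sum_xA(x)\,\theta_{is,x}(W_{N-is}\ind_{\cD^c}).
\]
Hence \eqref{loss} gives $\bbE[W_N^{(j)}]\le L(1-L^{-2}u^{-\gep})^j\le Le^{-c\sqrt N/\log N}$.

Let $\cA$ be the event that $\theta_{ls,x}\go\in\cD$ for some $0\le l<j$ and $|x|\le N^D$. By \eqref{doob}, $\bbP(\cA)\le CN^{1+dD}/u\le CN^{-D}$. Outside $\cA$, every path which stays within distance $N^D$ of the origin is counted in $W_N^{(j)}$. We use H\"older's inequality on $\cA$, and Jensen's inequality with \eqref{spread} on $\cA^c$, to get
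\[
\bbE[W_N^\alpha]\le CN^{-D(1-\alpha)}+\big(Le^{-c\sqrt N/\log N}+CN^{1-\delta D}\big)^\alpha .
\]
Since $D$ is arbitrary, Lemma~\ref{finitevol} gives very strong disorder, which is a contradiction.\qed

\smallskip

We record a consequence for later use. Take $q'\in(1,q\wedge2)$ and define $p\in(1,2)$ by $1/p=\alpha_0+(1-\alpha_0)/q'$. By interpolation, $\|\hat W_n(x)\|_p\le a_n(x)^{\alpha_0}\|\hat W^*\|_{q'}^{1-\alpha_0}$. Summing over $x$, we find that
\begin{equation}\label{poly}
\text{if very strong disorder fails, then }\|W_n\|_p\le Cn^d\text{ for some }p\in(1,2)\text{ and all }n\ge1 .
\end{equation}

\subsection{Proof of Proposition~\ref{step2}}

Using the growth of the second moment to control the overlap is an idea of \cite{CH06}, which is also central in \cite{JL24,JL25}. There it is applied to the normalized endpoint distribution. We work without normalizing, which avoids all correlations of order three.

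Let $\gamma\coloneqq q/(q+1)$ and $J^*\coloneqq\sup_nJ_n\le\hat W^*\sup_nW_n$. By \eqref{doob} and Proposition~\ref{step1},
\begin{equation}\label{tailJ}
\bbP(J^*>t)\le\bbP\big(\sup_nW_n>t^\gamma\big)+\bbP(\hat W^*>t^{1-\gamma})\le Ct^{-\gamma}.
\end{equation}

Choose $\ell$ with $\bbE[J_\ell]\ge2L$. Dropping the off-diagonal terms gives $J_{n+\ell}\ge\sum_x\hat W_n(x)^2\,\theta_{n,x}J_\ell$. By Lemma~\ref{restart}(b),
\begin{equation}\label{growth}
\bbE[J_{n+\ell}\mid\cF_n]\ge2J_n .
\end{equation}
Next, $J_{n+1}=\sum_x\nu(x)^2\xi_{n+1,x}^2$, where $\nu$ is the convolution of $\hat W_n$ with the law of $X_1$. Since $\sum_x\nu(x)^2\le J_n$, Minkowski's inequality gives $\bbE[J_{n+1}^2\mid\cF_n]\le CJ_n^2$. Iterating $\ell$ times, we find a constant $A$ such that
\begin{equation}\label{jump}
\bbE[J_{n+\ell};J_{n+\ell}>AJ_n\mid\cF_n]\le\frac{\bbE[J_{n+\ell}^2\mid\cF_n]}{AJ_n}\le\frac{J_n}2 .
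\end{equation}

Fix $0\le j<\ell$. Set $Y_i\coloneqq J_{i\ell+j}$, $\tau\coloneqq\inf\{i:Y_i>t\}$ and $\Sigma_N\coloneqq\bbE[\sum_{i<\tau\wedge N}Y_i]\le Nt$. By \eqref{growth}, $\Sigma_N\le\bbE[Y_{\tau\wedge N}-Y_0]$. Since $Y_i\le t$ for $i<\tau$, we also have
\[
Y_{\tau\wedge N}-Y_0\le J^*\wedge(At)+\sum_{i<\tau\wedge N}Y_{i+1}\ind_{\{Y_{i+1}>AY_i\}} .
\]
So \eqref{jump} gives $\Sigma_N\le\bbE[J^*\wedge(At)]+\Sigma_N/2$, and \eqref{tailJ} gives $\Sigma_N\le Ct^{1-\gamma}$. Therefore
\[
\bbE\Big[t\wedge\sum_{i\ge0}Y_i\Big]\le\sup_N\Sigma_N+t\,\bbP(J^*>t)\le Ct^{1-\gamma}.
\]
Summing over $j$ proves \eqref{tailB}.\qed

\subsection{Proof of Proposition~\ref{step3}}

Split a pair of paths at the last time $k\le n$ when they are within distance $r$. This gives
\[
W_n^2=\sum_{k=0}^n\ \sum_{|x-y|\le r}\hat W_k(x)\hat W_k(y)\,\theta_{k,x}V^r_{n-k}(y-x).
\]
Let $B_k\coloneqq\sum_{i\le k}J_i$ and $t<\infty$. In the $k$-th term, bound $\ind_{\{B\le t\}}$ by the $\cF_k$-measurable variable $\ind_{\{B_k\le t\}}$, and then apply (S). Since $\sum_{|x-y|\le r}\hat W_k(x)\hat W_k(y)\le(2r+1)^dJ_k$, we get
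\[
\bbE[W_n^2;B\le t]\le C\,\bbE\Big[\sum_{k\ge0}J_k\ind_{\{B_k\le t\}}\Big]\le C\,\bbE[B\wedge t].
\]
It remains to add $t\,\bbP(B>t)\le\bbE[B\wedge t]$. The case $t=\infty$ follows by monotone convergence.\qed

\subsection{Proof of Lemma~\ref{checkS}}

Minkowski's inequality gives $G\coloneqq\sum_{n,x}a_n(x)^2\le\bbE[\sqrt B]^2<\infty$. By the Cauchy--Schwarz inequality, for all $U\ge0$ and $z\in\bbZ^d$,
\begin{equation}\label{green}
\sum_{n\ge1}\sum_{x,y}a_n(x)a_n(y)U(z+y-x)\le G\sum_xU(x).
\end{equation}

Assume (A), and let $U\coloneqq(R_\beta^+)_{>r}$. Then $\bbE[V^r_n(z)\mid\cF_0]\le E_z[\prod_{k=1}^n(1+U(Z_k))]$. For large $r$ we have $\|U\|_*\le1/2$. This follows from \eqref{green} if $R_\beta^+$ is summable, and from \eqref{maxp} under \eqref{kato}. We conclude by \eqref{khas}.

Assume (B). In this part the constants do not depend on $r$. Let $\pi$ and $\pi'$ be possible trajectories from $0$ and $z$, with $|\pi_k-\pi'_k|>r$ for $1\le k\le n$. The steps are bounded, so for $1\le k,l\le n$ the distance between $(k,\pi_k)$ and $(l,\pi'_l)$ is at least $c(|k-l|+|\pi_k-\pi'_k|)$. For large $r$ this exceeds $m$.

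At the cost of a constant factor we may ignore the layers of index $1,\dots,m-1$ in the weights. Apply \eqref{mix} first to the union of the two graphs and the half-space $\{k\le0\}$, for which $\Delta\le C$. Apply it next to the two graphs, for which $\Delta\le C\sum_k|\pi_k-\pi'_k|^{1-\zeta}$. We obtain
\[
\bbE[w_n(\pi)w_n(\pi')\mid\cF_0]\le C\,\bbE[w_n(\pi)]\,\bbE[w_n(\pi')]\prod_{k=1}^n\big(1+U(\pi'_k-\pi_k)\big),\qquad U(x)\coloneqq C|x|^{1-\zeta}\ind_{\{|x|>r\}} .
\]
Expand the product over the sets of times $t_1<\dots<t_j$. By Lemma~\ref{restart}(b), $\bbE[w_n(\pi)]$ is at most $L^j$ times the product of the mean weights of the $j+1$ pieces of $\pi$, and the same holds for $\pi'$. Now sum over the times and average over the paths, starting from the last piece. The last piece contributes at most $L^2$, and each of the others is bounded by \eqref{green}. Hence
\[
\bbE[V_n^r(z)\mid\cF_0]\le CL^2\sum_{j\ge0}\Big(L^2G\sum_xU(x)\Big)^j .
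\]
This is finite for large $r$, because $\zeta-1>d$.\qed

\section{Proof of Corollary~\ref{coro} and Theorem~\ref{iff}}\label{proofiff}

From now on the layers are independent. In this section we normalize $\go_{0,0}$ to have mean $0$ and variance $1$, so that $|Q|\le1$. By truncation, \eqref{pd} extends to square integrable $F$ and $\varphi$.

\subsection{Monotonicity}

The first claim below extends the monotonicity result of \cite{CY06}.

\begin{lemma}\label{mono}
Let the environment be Gaussian or positively dependent. Then $\bbE[\sqrt{W_n}]$ is nonincreasing in $\beta$ and $\bbE[W_n^2]$ is nondecreasing in $\beta$. If $0<\beta<\beta'$ and $\kappa(\beta')\le1$, then $\kappa(\beta)<1$.
\end{lemma}

\begin{proof}
In the Gaussian case, $\beta'\go$ has the law of $\beta\go+(\beta'^2-\beta^2)^{1/2}\go'$, where $\go'$ is an independent copy of $\go$. The first two claims follow from Jensen's inequality. Moreover, $\kappa(\beta)=E_0[e^{\beta^2\sum_{k=1}^\sigma Q(Z_k)};\sigma<\infty]$ is at most $1$ at $\beta=0$. It is strictly convex in $\beta^2$ where finite, since $P_0(\sigma=1)>0$. This gives the last claim.

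In the positively dependent case, $\bbE[F\,\partial_\beta\xi^\beta_{0,0}]=\Cov_{\bbP^\beta}(F,\go_{0,0})\ge0$ for nondecreasing functions $F$ of the layer. With $\Phi(t)=\sqrt{\gep+t}$, we have
\[
\partial_\beta\bbE[\Phi(W_n)]=\sum_{k=1}^nE\,\bbE\Big[\Phi'(W_n)\,\partial_\beta\xi_{k,X_k}\prod_{l\ne k}\xi_{l,X_l}\Big]\le0,
\]
because $\Phi'(W_n)$ is a bounded nonincreasing function of the $k$-th layer. Letting $\gep\to0$ gives the first claim. Since $\bbE[F\xi^\beta_{0,0}]$ is nondecreasing in $\beta$, we may raise the parameter in the two factors of $\bbE[\xi^\beta_{0,0}\xi^\beta_{0,x}]$ one after the other. This shows $0\le R_\beta\le R_{\beta'}$. Finally $R_\beta(0)<R_{\beta'}(0)$ by strict convexity of $\lambda$, and every term of \eqref{kappa} contains the factor $1+R_\beta(0)$.
\end{proof}

The four thresholds are therefore meaningful. Using $1\le\bbE[\sqrt{W_n}]^2\,\bbE[W_n^2]$, we get
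\begin{equation}\label{order}
\beta_2\le\beta_c\le\bar\beta_c\qquad\text{and}\qquad\beta_2\le\bar\beta_2\le\bar\beta_c .
\end{equation}
Corollary~\ref{coro} follows from Lemma~\ref{checkS} and the next statement.

\begin{proposition}\label{abstract}
Let the environment be Gaussian or positively dependent. Suppose that \textup{(S)} holds at every $\beta>0$ for which $\bbE[\sqrt B]<\infty$. Then $\beta_2=\bar\beta_2$ and $\beta_c=\bar\beta_c$. If $\beta_2<\beta_c<\infty$, then weak disorder holds at $\beta_c$.
\end{proposition}

\begin{proof}
Let $\beta>\beta_2$. If $\kappa(\beta)\le1$, then $\bbE[B]<\infty$ at every point of $(\beta_2,\beta)$ by Lemma~\ref{mono}. Proposition~\ref{step3} with $t=\infty$ then contradicts the definition of $\beta_2$. Hence $\kappa(\beta)>1$, and $\bbE[W_n^2]\ge\bbE[J_n]$ grows exponentially. This proves $\beta_2=\bar\beta_2$.

The proof of Theorem~\ref{main} now shows that strong and very strong disorder are equivalent on $(\beta_2,\infty)$. With \eqref{order}, this gives $\beta_c=\bar\beta_c$. If $\beta_2<\beta_c<\infty$, then $\f(\beta_c)=0$ by continuity, so weak disorder holds at $\beta_c$.
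\end{proof}

\subsection{From $L^p$ to $L^2$}

In the rest of this section the assumptions of Theorem~\ref{iff} are in force. When $Q\ge0$, for every $\beta_0$ there are $c,C$ such that
\begin{equation}\label{RQ}
c\beta^2Q\le R_\beta\le C\beta^2Q\qquad\text{for all }\beta\le\beta_0 .
\end{equation}
In the Gaussian case this is clear from $R_\beta=e^{\beta^2Q}-1$. In the bounded case, $\xi-c\beta\go$ and $C\beta\go-\xi$ are nondecreasing functions of $\go$ on its range, for suitable $c$ and $C$. So \eqref{pd} at $\beta=0$ gives both $Q\ge0$ and \eqref{RQ}.

For a probability $\mu$ on $\bbZ^d$, set $\Xi^\beta\coloneqq\sum_x\mu(x)\xi^\beta_{0,x}$.

\begin{lemma}\label{onelayer}
Fix $\beta>0$. There is $C$, independent of $\mu$, such that
\[
\Var\Xi^{\beta'}\le C\beta'^2\Var\Xi^\beta\quad\text{for }\beta'\le2\beta,\qquad\text{and}\qquad\Var\Xi^\beta\le C\,\bbE\big[(\sqrt{\Xi^\beta}-1)^2\big].
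\]
\end{lemma}

\begin{proof}
In the bounded case, use \eqref{RQ} and the boundedness of $\Xi^\beta$.

In the Gaussian case, $e^{\beta'^2Q}-1-\beta'^2Q$ is pointwise comparable to $\beta'^4Q^2$, and $\sum_{x,y}\mu(x)\mu(y)Q(x-y)\ge0$. This proves the first bound. Nelson's theorem \cite{N73} says that the Ornstein--Uhlenbeck operator which maps $\xi^{\sqrt3\beta}_{0,x}$ to $\xi^\beta_{0,x}$ is a contraction from $L^2$ to $L^4$. Hence $\bbE[(\Xi^\beta-1)^4]\le(\Var\Xi^{\sqrt3\beta})^2\le C\Var\Xi^\beta$. For a large constant $A$, the event $\{\Xi^\beta>A\}$ therefore carries at most half of the variance. On its complement, $(\Xi^\beta-1)^2\le(\sqrt A+1)^2(\sqrt{\Xi^\beta}-1)^2$.
\end{proof}

\begin{lemma}\label{hyper}
For $\beta>0$ and $p\in(1,2)$, there is $\beta'>0$ such that $\|W_n^{\beta'}\|_2\le\|W_n^\beta\|_p$ for all $n$.
\end{lemma}

\begin{proof}
We have $t^p-1-p(t-1)\ge c(\sqrt t-1)^2$ for $t\ge0$. By Lemma~\ref{onelayer}, for small $\beta'$ and all $\mu$,
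\[
\|\Xi^\beta\|_p^2\ge\bbE[(\Xi^\beta)^p]\ge1+c\Var\Xi^\beta\ge\|\Xi^{\beta'}\|_2^2 .
\]
The usual tensorization extends this, by induction on $n$, to every form $F$ which is linear in each of $n$ layers and has nonnegative summable coefficients. Indeed, by the one-layer bound, Minkowski's integral inequality and the induction hypothesis,
\[
\|F(\xi^{\beta'})\|_2\le\big\|\,\|F(\xi^{\beta'}_{<n},\xi^\beta_n)\|_{L^p(\go_n)}\big\|_{L^2(\go_{<n})}
\le\big\|\,\|F(\xi^{\beta'}_{<n},\xi^\beta_n)\|_{L^2(\go_{<n})}\big\|_{L^p(\go_n)}\le\|F(\xi^\beta)\|_p .\qedhere
\]
\end{proof}

The next lemma adapts an argument of Junk \cite{J22}.

\begin{lemma}\label{lp}
Weak disorder implies that $W_n$ is bounded in $L^p$ for some $p\in(1,2)$.
\end{lemma}

\begin{proof}
Let $\tau\coloneqq\inf\{n:W_n\ge u\}$, with $u>1$ so large that $\bbE[W_\infty;\tau=\infty]>0$. By Fatou's lemma, $\bbE[W_\tau;\tau<\infty]<1$. Given $\cF_{n-1}$, the ratio $W_n/W_{n-1}$ is of the form $\Xi^\beta$. So Lemma~\ref{onelayer} gives, on $\{\tau\ge n\}$,
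\[
\bbE[(W_n-W_{n-1})^2\mid\cF_{n-1}]\le Cu^{3/2}\,\bbE\big[\sqrt{W_{n-1}}-\sqrt{W_n}\mid\cF_{n-1}\big].
\]
Summing over $n$ shows that $W_{\tau\wedge n}$ is bounded in $L^2$. By dominated convergence, $\rho\coloneqq\bbE[W_\tau^p;\tau<\infty]<1$ for some $p\in(1,2)$. By Jensen's inequality, $\bbE[W_n^p\mid\cF_k]\le W_k^p\,\bbE[W_{n-k}^p]\le W_k^p\,\bbE[W_n^p]$. Decomposing according to $\tau$ yields $\bbE[W_n^p]\le u^p+\rho\,\bbE[W_n^p]$.
\end{proof}

\subsection{Conclusion}

If $\beta_c>0$, then $\beta_2>0$ by Lemmas~\ref{lp} and~\ref{hyper}. If $\bar\beta_c>0$, then $\bar\beta_2>0$ by \eqref{poly} and Lemma~\ref{hyper}. Together with \eqref{order}, this proves (ii) and (iii). By Proposition~\ref{abstract}, item (i) follows once we show that $\beta_2>0$ implies (S) for every $\beta$.

\smallskip

Suppose first that $Q\ge0$. Since $\bbE[W_n^2]\ge\sum_{k=1}^nE_0[R_\beta(Z_k)]$, the condition $\beta_2>0$ implies $\sum_kE_0[Q(Z_k)]<\infty$ by \eqref{RQ}. Conversely, if this sum is finite, then $\|Q\|_*<\infty$ because $T^kQ\in\cP$, and \eqref{khas} gives $\beta_2>0$. This proves the last assertion of the theorem. In this case \eqref{kato2} holds for every $\beta$, and (S) follows from \eqref{khas} and \eqref{maxp}.

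\smallskip

It remains to treat a Gaussian environment with $\beta_2>0$ and $Q$ of arbitrary sign. Let $S_n\coloneqq\sum_{k=1}^nQ(Z_k)$, so that $\bbE[W_n^2]=E_0[e^{\beta^2S_n}]$. As a function of $(X,X')$, $S_n$ is a positive semidefinite kernel. So are its powers, hence all its moments are nonnegative. Expanding the exponential at some $\beta\in(0,\beta_2)$, we see that $E_0[S_n]$ and $E_0[S_n^2]$ are bounded in $n$. Consequently the series
\[
g_1\coloneqq\sum_{k\ge1}T^kQ\qquad\text{and}\qquad g_2\coloneqq\sum_{k\ge1}T^k(Q^2+2Qg_1)
\]
converge at the origin, and they define elements of $\cP$. Since $Q^2\ge\ind_{\{0\}}$, the walk $Z$ is transient.

Let $g\coloneqq Q+g_1$, so that $Tg=g_1$. Then
\[
M_n\coloneqq\sum_{k=1}^n\big(g(Z_k)-g_1(Z_{k-1})\big)=S_n+g_1(Z_n)-g_1(Z_0)
\]
is a martingale with bounded increments. Their conditional variances are $\Gamma(Z_{k-1})$, where $\Gamma\coloneqq T(g^2)-g_1^2\ge0$. The function $h\coloneqq g_2-g_1^2$ vanishes at infinity and satisfies $h-Th=\Gamma$. By transience, $\sum_{k\ge0}T^k\Gamma=h$.

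Now fix any $\beta$. For some $C$, the process $\exp(2\beta^2M_n-C\sum_{k=0}^{n-1}\Gamma(Z_k))$ is a supermartingale. By the Cauchy--Schwarz inequality,
\[
\bbE[V_n^r(z)]=E_z\big[e^{\beta^2S_n};\ |Z_k|>r\text{ for }1\le k\le n\big]\le C'E_z\Big[\prod_{k=1}^n\big(1+C'\Gamma_{>r}(Z_k)\big)\Big]^{1/2},
\]
with $C'$ independent of $r$. By \eqref{maxp}, $\|\Gamma_{>r}\|_*\le\sup_{|z|>r}h(z)$, which tends to $0$. So (S) follows from \eqref{khas}.\qed

\section{Proof of Theorem~\ref{srw}}\label{proofsrw}

\subsection{Strategy}

The second assertion follows from the first one and the continuity of $\f$. For the first one, by Theorem~\ref{main} we may assume that $\kappa(\beta)=1$, and then $\beta>0$. We show that $\bbE[B^\gamma]<\infty$ for some $\gamma\in(1/2,1)$. This implies \eqref{tailB}, and weak disorder follows as in the proof of Theorem~\ref{main}.

Let $0=\sigma_0<\sigma_1<\dots$ be the meeting times of $X$ and $X'$. Set
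\[
\cK_j(n,x)\coloneqq E^{\otimes2}[w_n(X)w_n(X');\sigma_j=n,\ X_n=x],\qquad\phi_j(\gamma)\coloneqq\sum_{n,x}\bbE[\cK_j(n,x)^\gamma].
\]
Since $B=\sum_{j,n,x}\cK_j(n,x)$, we have $\bbE[B^\gamma]\le\sum_j\phi_j(\gamma)$. Splitting at $\sigma_i$ gives $\phi_{i+j}\le\phi_i\phi_j$. It is thus enough to find $\gamma\in(1/2,1)$ and $j$ such that $\phi_1(\gamma)<\infty$ and $\phi_j(\gamma)<1$.

As $\kappa(\beta)=1$, the measure
\[
\bP_j\coloneqq w_{\sigma_j}(X)\,w_{\sigma_j}(X')\,\ind_{\{\sigma_j<\infty\}}\ \bbP\otimes P^{\otimes2}
\]
is a probability. Under $\bP_j$, the first $j$ gaps between meetings are i.i.d.\ with law $K$. With $\cK\coloneqq\cK_j(\sigma_j,X_{\sigma_j})$, we have $\phi_j(\gamma)=\bE_j[\cK^{\gamma-1}]$.

\begin{lemma}\label{gaps}
We have $\bP_j(\sigma_i\ge n)\le Ci/\sqrt n$ for $i\le j$ and $n\ge1$.
\end{lemma}

\begin{lemma}\label{large}
There is $c_0>0$ such that $\liminf_{j\to\infty}\bP_j(\cK\ge j^A)\ge c_0$ for every $A>0$.
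\end{lemma}

\begin{proof}[Proof of Theorem~\ref{srw}]
Lemma~\ref{gaps} gives $\bE_j[\sigma_j^{1/4}]\le Cj$. Fix $\gamma_0<1$ close to $1$. By Jensen's and H\"older's inequalities,
\[
\phi_j(\gamma_0)\le\sum_{n\ge1}\sum_{|x|\le n}\bP_j(\sigma_j=n,X_n=x)^{\gamma_0}
\le\bE_j[\sigma_j^{1/4}]^{\gamma_0}\Big(\sum_{n\ge1}(2n+1)^dn^{-\frac{\gamma_0}{4(1-\gamma_0)}}\Big)^{1-\gamma_0}\le Cj .
\]
Hence $\phi_1$ is finite on $[\gamma_0,1]$, and $\bE_j[(\log\cK)^-]\le C\log j$ for $j\ge2$. Lemma~\ref{large} with a large $A$ then shows that $\bE_j[\log\cK]>0$ for some $j$. As $\gep\downarrow0$, the variable $(\cK^{-\gep}-1)/\gep$ decreases to $-\log\cK$. So $\phi_j(1-\gep)<1$ for small $\gep$.
\end{proof}

\subsection{Proof of Lemma~\ref{gaps}}

By Markov's inequality and subadditivity of $t\mapsto t\wedge n$, it suffices to show that $\sum_t(t\wedge n)K(t)\le C\sqrt n$. Choose $r$ so that $U\coloneqq(R_\beta)_{>r}$ satisfies $\|U\|_*\le1/2$. Give a trajectory of $Z$ a mass equal to its probability times $\prod_{k\ge1}(1+R_\beta(Z_k))$.

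Let $z\ne0$ be accessible to $Z$. The trajectories from $0$ to $z$ which do not return to $0$ have finite total mass. Indeed, appending a fixed shortest path maps them injectively into the excursions from $0$, whose total mass is $1$. Likewise, the trajectories from $z$ stopped on hitting $0$ have finite total mass.

Cut an excursion from $0$ at its visits to $\{|z|\le r\}$, and bound $\sigma\wedge n$ by the sum of the truncated lengths of the pieces. By the previous paragraph,
\[
\sum_t(t\wedge n)K(t)\le C\sum_{|z|,|z'|\le r}\ \sum_{t\ge1}(t\wedge n)\,E_z\Big[\prod_{k=1}^{t-1}(1+U(Z_k));Z_t=z'\Big].
\]
Expand the product. A term of order $l$ has the form $T^{t_0}(z,y_1)U(y_1)\cdots U(y_l)T^{t_l}(y_l,z')$, and $t\wedge n\le\sum_{i=0}^l(t_i\wedge n)$. For each $i$, use $\sum_{t_i}(t_i\wedge n)\sup_{y,y'}T^{t_i}(y,y')\le C\sqrt n$, which holds because $d\ge3$. By symmetry of $T$, the factors on the left and on the right sum to at most $2^{-i}$ and $2^{-(l-i)}$. The total is at most $C\sqrt n\sum_l(l+1)2^{-l}$.\qed

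\subsection{Proof of Lemma~\ref{large}}

As in \cite{BS10}, we look at the environment along one of the two paths. We detect the presence of the other path with a quadratic statistic, in the spirit of \cite{GLT10}.

Choose $a$ with $0<\bbP(\go_{0,0}>a)<1$, let $\rho\coloneqq\bbP^\beta(\go_{0,0}>a)$, and set
\[
y_t\coloneqq\ind_{\{\go_{t,X_t}>a\}}-\rho,\qquad F\coloneqq\sum_{1\le s<t\le j}\frac{y_sy_t}{\sqrt{t(t-s)}},\qquad\cA\coloneqq\{|F|\ge c_1(\log j)^2\},
\]
where $c_1$ is a small constant.

\smallskip

\emph{Step 1: $\cA$ is rare with one path.} Under $\tilde\bbP_j\coloneqq w_j(X)\,\bbP\otimes P$, the variables $y_1,\dots,y_j$ are independent, centered and bounded by $1$. For such variables and a matrix $H$ with zero diagonal, the Hanson--Wright inequality \cite{RV13} reads
\[
\tilde\bbP_j(|\langle y,Hy\rangle|\ge u)\le2\exp\big(-c\min(u^2/\|H\|_{\rm HS}^2,\ u/\|H\|_{\rm op})\big).
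\]
Take $H(s,t)=((s\vee t)|t-s|)^{-1/2}$ for $s\ne t$. Then $\|H\|_{\rm HS}^2\le C(\log j)^2$. Also $\sum_sH(s,t)s^{-1/2}\le Ct^{-1/2}$, so $\|H\|_{\rm op}\le C$ by Schur's test. Therefore
\begin{equation}\label{null}
\tilde\bbP_j(\cA)\le2e^{-c(\log j)^2}.
\end{equation}

\emph{Step 2: $\cA$ is not rare with two paths.} Note that $\sigma_j\ge j$. Under $\bP_j$ and given $(X,X')$, the layers $1\le t\le j$ are independent, with densities $\xi_{t,X_t}\xi_{t,X'_t}/(1+R_\beta(Z_t))$. By \eqref{pd}, the conditional mean of $y_t$ is nonnegative, and it equals a positive constant when $Z_t=0$. By the Cauchy--Schwarz inequality and $\bbE[\xi_{0,0}^{-2}]<\infty$, each of the two values of $y_t$ has conditional probability at least some $c>0$.

Every polynomial $F$ of degree two in such independent variables satisfies $\|F\|_4\le C\|F\|_2$ \cite[Chapter 10]{OD14}. So the Paley--Zygmund inequality, applied to $F^2$, gives
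\begin{equation}\label{pz}
\bP_j\big(|F|\ge\tfrac12\bE_j[F\mid X,X']\ \big|\ X,X'\big)\ge c .
\end{equation}

For $1\le i<k\le j^{1/3}$, let $\cG_{i,k}\coloneqq\{\sigma_k\le Dk^2,\ \sigma_k-\sigma_i\le D(k-i)^2\}$. By Lemma~\ref{gaps} we can fix $D$ so that all these events have probability at least $1/2$. For large $j$ we have $Dk^2\le j$, and hence
\[
\bE_j[F\mid X,X']\ge c\,\Theta,\qquad\Theta\coloneqq\sum_{1\le i<k\le j^{1/3}}\frac{\ind_{\cG_{i,k}}}{k(k-i)} .
\]
Let $\Theta_0\ge c(\log j)^2$ be the same sum without the indicators. Since $\Theta\le\Theta_0$ and $\bE_j[\Theta]\ge\Theta_0/2$, we have $\bP_j(\Theta\ge\Theta_0/4)\ge1/3$. With \eqref{pz}, this shows that $\bP_j(\cA)\ge c_0>0$ for large $j$, provided that $c_1$ is small.

\smallskip

\emph{Step 3: conclusion.} Write $\hat W\coloneqq\hat W_{\sigma_j}(X_{\sigma_j})$. By Lemma~\ref{gaps}, $\bP_j(\sigma_j>j^3)\to0$. Next, replace the constraint $\sigma_j=n$ by $X_n=X'_n$ and integrate over $X'$. By \eqref{null},
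\[
\bP_j\big(\cA,\ \sigma_j\le j^3,\ \hat W\le j^{A+4}\big)\le\sum_{n=j}^{j^3}\bbE E\big[w_n(X)\hat W_n(X_n);\ \cA,\ \hat W_n(X_n)\le j^{A+4}\big]\le j^{A+7}\,\tilde\bbP_j(\cA)\to0 .
\]
Finally, $(\go,\sigma_j,X_{\sigma_j})$ has density $\cK_j$ with respect to the product of $\bbP$ and counting measure. Markov's inequality therefore gives
\[
\bP_j\big(\sigma_j\le j^3,\ \hat W>j^{A+4},\ \cK<j^A\big)\le j^A\sum_{n=1}^{j^3}\sum_x\bbP\big(\hat W_n(x)>j^{A+4}\big)\le\frac1j .
\]
Altogether $\bP_j(\cA,\ \cK<j^A)\to0$, and the lemma follows from Step 2.\qed

\section{Proof of Theorem~\ref{window}}\label{proofwindow}

We have $\overline W_n=\sum_xa_n(x)\,\theta_{n,x}W_n$. By \eqref{spread}, $\bbE[\overline W_n^{\alpha_0}]\le Cn^d\,\bbE[W_n^{\alpha_0}]$, and this tends to $0$ under very strong disorder.

Conversely, suppose that $\overline W_n\to0$ in probability. The events $\cA_k\coloneqq\{\overline W_{2^k}\ge1\}$ are independent, and $\bbP(\cA_k)\to0$. By bounded convergence, $\gep_k\coloneqq\bbE[\overline W_{2^k};\cA_k^c]\to0$. Let $N=2^j$, and let $\cA$ be the event that at least half of $\cA_0,\dots,\cA_{j-1}$ occur. For $k<j$, the variable $\overline W_{2^k}$ is the conditional expectation of $W_N$ given the layers with index in $(2^k,2^{k+1}]$. Hence
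\[
\bbE[W_N;\cA^c]\le\frac2j\sum_{k<j}\gep_k\to0 .
\]
For every $t>0$ we have $\bbP(\cA)\le e^{-tj/2}\prod_{k<j}(1+e^t\bbP(\cA_k))=e^{-tj/2+o(j)}$. So $\bbP(\cA)$ decays faster than every power of $N$. If very strong disorder failed, \eqref{poly} and H\"older's inequality would give $\bbE[W_N;\cA]\to0$. This contradicts $\bbE[W_N]=1$.\qed

\appendix

\section{Proof of Proposition~\ref{three}}\label{proofthree}

Here $X$ is the simple random walk and $d\ge3$. We use the following form of Hardy's inequality.

\begin{lemma}\label{hardy}
There is $c>0$, depending only on $d$, such that if $R_\beta(x)\le c(1+|x|)^{-2}$ for all $x$, then $\bbE[W_n^2]\le(2n+1)^d$ for all $n$.
\end{lemma}

\begin{proof}
The Laplacian of $h(x)\coloneqq(D+|x|^2)^{-1/4}$ is at most $-\frac12(d-\frac52)(D+|x|^2)^{-5/4}$. Its third derivatives are $O((D+|x|^2)^{-7/4})$. For large $D$, Taylor's formula therefore gives $Th\le(1-c'(D+|x|^2)^{-1})h$. So $(1+R_\beta)Th\le h$ if $c$ is small, and
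\[
\bbE[J_n]=E_0\Big[\prod_{k=0}^{n-1}(1+R_\beta(Z_k));Z_n=0\Big]\le\frac1{h(0)}E_0\Big[h(Z_n)\prod_{k=0}^{n-1}(1+R_\beta(Z_k))\Big]\le1 .
\]
We conclude with $W_n^2\le(2n+1)^dJ_n$.
\end{proof}

\subsection{The environment}

For $k\ge2$, let $\Lambda_k\coloneqq[-2^k,2^k]^d\cap\bbZ^d$ and $\pi_k\coloneqq\gep\,4^{-k}k^{-3/2}$, where $\gep>0$ is small. Let $N^k_{n,y}$ be independent Poisson variables with mean $\pi_k/|\Lambda_k|$, and set
\[
\go_{n,x}\coloneqq\sum_{k\ge2}(\log k)\sum_{y\in x+\Lambda_k}N^k_{n,y}.
\]
Then $\lambda(\beta)=\sum_k\pi_k(k^\beta-1)$ is finite for all $\beta$. Tilting by $\xi_{n,x}$ preserves the independence of the Poisson variables, and multiplies the mean of $N^k_{n,y}$ by $k^\beta$ when $y\in x+\Lambda_k$. So \eqref{pd} holds by Harris' inequality. Furthermore,
\begin{equation}\label{Rex}
\log(1+R_\beta(x))=\sum_k\pi_k(k^\beta-1)^2\,\frac{|\Lambda_k\cap(x+\Lambda_k)|}{|\Lambda_k|}\le C\gep\,\frac{(\log(2+|x|))^{2\beta-3/2}}{(2+|x|)^2}.
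\end{equation}

\subsection{The three phases}

At $\beta=1/8$, \eqref{Rex} gives $\|R_\beta\|_*=\sum_{k\ge1}T^kR_\beta(0)\le C\gep$. So $\beta_c\ge1/8$ by \eqref{khas}. At $\beta=3/4$, Lemma~\ref{hardy} applies, so $\bar\beta_c\ge3/4$ by \eqref{order}. Also $\bbE[\sqrt{W_n}]\le(\sqrt{2d}\,\bbE[\sqrt{\xi_{0,0}}])^n$, and
\[
\bbE\big[\sqrt{\xi_{0,0}}\big]=\exp\Big(-\frac12\sum_k\pi_k(k^{\beta/2}-1)^2\Big)\to0\qquad\text{as }\beta\to\infty .
\]
Hence $\bar\beta_c<\infty$. It remains to prove strong disorder at $\beta=1/2$.

Let $\tilde\bbP$ be the law of the Poisson variables obtained by sampling $X$ and then tilting layer $n$ by $\xi_{n,X_n}$ for every $n\ge1$. Its restriction to the first $n$ layers has density $W_n$. Since $W_\infty=\sum_x\hat W_n(x)\,\theta_{n,x}W_\infty$, the conditional expectation of $W_\infty$ given these layers is $W_n\bbE[W_\infty]$. Weak disorder would thus imply $\tilde\bbP\ll\bbP$. To rule this out, consider
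\[
\mathcal N\coloneqq\sum_{k\ge2}\ \sum_{n=1}^{4^k}\ \sum_{y\in\Lambda_{k+1}}N^k_{n,y}.
\]
We have $\bbE[\mathcal N]\le2^d\sum_k4^k\pi_k<\infty$. Under $\tilde\bbP$ and given $X$, the variable $\mathcal N$ is a sum of independent Poisson variables, whose total mean is at least
\[
\gep\sum_{k\ge2}\frac{Y_k}k,\qquad Y_k\coloneqq4^{-k}\,\#\{1\le n\le4^k:X_n\in\Lambda_k\}.
\]
Here $0\le Y_k\le1$, and $E[Y_k]\ge1/4$ by Chebyshev's inequality. If the series converged almost surely, the ratio of $\sum_{k=2}^jY_k/k$ to $\sum_{k=2}^j1/k$ would tend to $0$ in $L^1$. This is impossible, because its mean is at least $1/4$. Therefore $\tilde\bbP(\mathcal N=\infty)>0$, and
\[
\tfrac18\le\beta_c\le\tfrac12<\tfrac34\le\bar\beta_c<\infty .
\]
This proves the proposition.\qed

\end{document}
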